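\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\spann}{\operatorname{span}}

\title[Dimension flatness for coamenable quantum groups]
{A short proof of dimension flatness for coamenable quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kyed's theorem that the von Neumann algebra of a
coamenable compact quantum group with tracial Haar state is dimension flat over
the algebra of matrix coefficients. The theorem is deduced from two elementary
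inequalities, both of which hold without coamenability. The prerequisites are
the Peter--Weyl theorem and the additivity of L\"uck's dimension function.
\end{abstract}

\maketitle

\section*{Introduction}

Cheeger and Gromov \cite{CG} showed that the $L^2$-Betti numbers of an amenable
group vanish in positive degrees, and L\"uck \cite[5.1]{luck} traced this back
to a property of rings: as far as the von Neumann dimension can detect, the
group von Neumann algebra is flat over the group algebra. Kyed
\cite[6.1]{kyed} extended this to quantum groups. Let $\GG$ be a compact
quantum group with tracial Haar state, let $A_0$ be its algebra of matrix
coefficients and let $M$ be its von Neumann algebra. Kyed's theorem says that
if $\GG$ is coamenable then
\[
\dim_M\Tor_k^{A_0}(M,Z)=0
\]
for every left $A_0$-module $Z$ and every $k\geq 1$. The purpose of this note
is to give a short proof of this statement, which appears below as Theorem
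\ref{main}.

The original proof has two stages. The first and longer one
\cite[Sections 2--4]{kyed} derives a F{\o}lner condition from coamenability. It
passes through the reduced $C^*$-algebra of the corepresentation ring, the
amenability theory for fusion algebras of Hiai and Izumi \cite{HI}, a
comparison of Dirichlet norms, and a series of equivalent F{\o}lner conditions.
The second stage reduces to finitely presented modules, moves to Hilbert spaces
by a result of Connes and Shlyakhtenko \cite{CS}, and concludes with a trace
formula of Vaes and Van Daele \cite{VVD} involving the dual quantum group. The
central estimate of the second stage was later replaced, in work of Kyed and
Thom \cite{KT} and of Alekseev and Kyed \cite{AK}, by a rank--nullity count
that goes back to Elek \cite{elek}; see also Eckmann \cite{eckmann}. This is
the simplest route to the theorem that we know of in the literature. It takes
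the whole first stage as input, and it still works with Hilbert space
completions and a relative dimension function.

Here the first stage is replaced by one comparison between the maximum and the
mean of a function over the neighbours of an irreducible corepresentation
(Lemma \ref{expansion}). The level sets of the maximum are exactly the sets
that occur in the rank--nullity count, and the mean is multiplication by a
character, so no intermediate notion of amenability or of boundary is needed.
The analytic part of the second stage is replaced by a norm bound for a single
matrix over $A_0$ (Lemma \ref{count}). Thus we use neither the dual quantum
group nor completions of modules, and all $Z$ and $k$ are treated at once. The
argument also bounds the failure of flatness when $\GG$ is not coamenable
(Remark \ref{quantitative}).

The general principle, to count dimensions on almost invariant sets, is that of
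\cite{CG}, \cite{luck} and \cite{kyed}, and the count itself is the one in
\cite{elek} and \cite{KT}. Lemma \ref{expansion} is an inequality of Cheeger
type, in the tradition of Dodziuk \cite{dodziuk} and Gerl \cite{gerl}, for the
random walk studied in \cite{HI}. Integration over level sets is Namioka's
device \cite{namioka}, and maxima over neighbours were used for vertex
isoperimetry by Bobkov, Houdr\'e and Tetali \cite{BHT}. Lemma \ref{count} is a
module version of an estimate which in \cite[Section 2]{KT} is derived from the
trace formula. None of these results is assumed below.

\vspace{0.3cm}
\paragraph{\emph{Structure.}}
Section \ref{prelim} lists the facts that we use without proof. The two
inequalities are proved in Sections \ref{expansion-section} and
\ref{count-section}, and the theorem in Section \ref{flat-section}. Section
\ref{example-section} illustrates the estimates in the case of discrete groups.

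\vspace{0.3cm}
\paragraph{\emph{Notation.}}
Modules are left modules. Elements of $M^n$ are rows, on which matrices act
from the right, and $MW$ is the submodule generated by a subset
$W\subseteq M^n$. We write $\odot$ for the tensor product of modules and
$\otimes$ for that of corepresentations.

\section{Preliminaries}\label{prelim}

Throughout, $\GG=(A,\Delta)$ is a compact quantum group whose Haar state $h$ is
a trace. The GNS representation of $h$ gives inclusions
$A_0\subseteq A_\red\subseteq M$, and $h$ extends to a faithful normal trace on
$M$. The symbol $\|\cdot\|$ always denotes the operator norm in this
representation. By definition \cite{BMT}, $\GG$ is \emph{coamenable} if the
counit $\varepsilon\colon A_0\to\CC$ extends continuously to $A_\red$. The
extension is then a character, and hence a contraction.

Let $(u^\alpha)_{\alpha\in I}$ represent the classes of irreducible unitary
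corepresentations, with $u^\alpha\in\MM_{n_\alpha}(A_0)$. We use Woronowicz's
Peter--Weyl theory \cite{wor} in the following form. Every finite dimensional
unitary corepresentation is equivalent to a direct sum of $u^\alpha$'s and,
$h$ being a trace, the elements $\sqrt{n_\alpha}\,u^\alpha_{ij}$ form a linear
basis of $A_0$ which is orthonormal for the inner product $h(xy^*)$. The
character $\chi(u)=\sum_i u_{ii}$ depends only on the class of $u$, and it
turns direct sums, tensor products and conjugates into sums, products and
adjoints. The characters $\chi_\alpha=\chi(u^\alpha)$ are orthonormal, and
$\varepsilon(\chi(u))$ is the dimension of $u$. For a finite set $F\subseteq I$
we put
\[
V_F=\spann_\CC\{u^\alpha_{ij}\mid \alpha\in F,\ 1\leq i,j\leq n_\alpha\},
\qquad
|F|=\dim_\CC V_F=\sum_{\alpha\in F}n_\alpha^2 .
\]

L\"uck's dimension function is defined as follows. For a projection
$q\in\MM_r(M)$, a module isomorphic to $M^rq$ has dimension $h_r(q)$, where
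$h_r(x)=\sum_i h(x_{ii})$. The dimension of an arbitrary module is the supremum
of the dimensions of its finitely generated projective submodules. The one
theorem about $\dim_M$ that we need is that it is additive on short exact
sequences \cite[0.6]{luck}.

\section{Expansion and Coamenability}\label{expansion-section}

Let $u\in\MM_d(A_0)$ be a unitary corepresentation whose character
$\chi=\chi(u)$ is self-adjoint. Note that $\|\chi\|\leq d$. Denote by
$N_{\alpha\beta}$ the multiplicity of $u^\beta$ in $u^\alpha\otimes u$. Then
\begin{equation}\label{fusion}
\chi_\alpha\chi=\sum_\beta N_{\alpha\beta}\chi_\beta,\qquad
d\,n_\alpha=\sum_\beta N_{\alpha\beta}n_\beta,\qquad
N_{\alpha\beta}=N_{\beta\alpha},
\end{equation}
where the symmetry follows by taking complex conjugates in
$N_{\alpha\beta}=h(\chi_\alpha\chi\chi_\beta^*)$. Call $\alpha$ and $\beta$
\emph{neighbours}, and write $\alpha\sim\beta$, if $N_{\alpha\beta}\geq 1$.
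Each $\alpha$ has a finite, non-empty set of neighbours. Let $F^+$ be the set
of all neighbours of elements of $F$, and put
\[
c(u)=\inf\Big\{\frac{|F^+|}{|F|}\ \Big|\ F\subseteq I
\text{ finite and non-empty}\Big\}.
\]

\begin{lem}\label{expansion}
We have $\sqrt{c(u)}\leq 1+\sqrt{d^2-\|\chi\|^2}$. In particular, if $\GG$ is
coamenable then $c(u)\leq 1$.
\end{lem}

\begin{proof}
Put $p_{\alpha\beta}=N_{\alpha\beta}n_\beta/(d\,n_\alpha)$. From \eqref{fusion}
we get
\[
\sum_\beta p_{\alpha\beta}=1,\qquad
\sum_\alpha n_\alpha^2p_{\alpha\beta}=n_\beta^2,\qquad
p_{\alpha\beta}\geq d^{-2}\ \text{ if }\alpha\sim\beta,
\]
the last because $\alpha\sim\beta$ implies $n_\alpha\leq d\,n_\beta$. For
functions on $I$ write $\|f\|_2^2=\sum_\alpha n_\alpha^2|f(\alpha)|^2$. Given a
finitely supported $f\colon I\to[0,\infty)$, consider its maximum and its mean
over neighbours,
\[
f^+(\alpha)=\max_{\beta\sim\alpha}f(\beta),\qquad
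Pf(\alpha)=\sum_\beta p_{\alpha\beta}f(\beta).
\]
Both are again non-negative and finitely supported.

If $F_t$ is the set where $f^2>t$, then $F_t^+$ is the set where $(f^+)^2>t$.
Hence
\begin{equation}\label{level}
c(u)\|f\|_2^2=c(u)\int_0^\infty|F_t|\,dt\leq\int_0^\infty|F_t^+|\,dt
=\|f^+\|_2^2 .
\end{equation}
The maximum $f^+(\alpha)$ is attained at some $\beta$ with
$p_{\alpha\beta}\geq d^{-2}$, so
\begin{align*}
d^{-2}\big(f^+(\alpha)-Pf(\alpha)\big)^2
&\leq\sum_\beta p_{\alpha\beta}\big(f(\beta)-Pf(\alpha)\big)^2\\
&=\Big(\sum_\beta p_{\alpha\beta}f(\beta)^2\Big)-\big(Pf(\alpha)\big)^2 .
\end{align*}
Multiplying by $n_\alpha^2$ and summing over $\alpha$ gives
\begin{equation}\label{variance}
\|f^+-Pf\|_2^2\leq d^2\big(\|f\|_2^2-\|Pf\|_2^2\big).
\end{equation}
In particular $\|Pf\|_2\leq\|f\|_2$. If $\|f\|_2=1$, then \eqref{level},
\eqref{variance} and the triangle inequality yield
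\[
\sqrt{c(u)}\leq\|f^+\|_2\leq 1+\sqrt{d^2-d^2\|Pf\|_2^2}.
\]

Let $\theta$ be the supremum of $\|Pf\|_2$ over all such $f$. It remains to see
that $\|\chi\|\leq d\theta$. Let $\delta$ be the indicator function of the
trivial corepresentation. By \eqref{fusion} and induction on $j$,
\[
\chi^j=d^j\sum_\alpha (P^j\delta)(\alpha)\,n_\alpha\chi_\alpha ,
\]
and therefore $h(\chi^{2j})=d^{2j}\|P^j\delta\|_2^2\leq(d\theta)^{2j}$. Since
$h$ is faithful and $\chi$ is self-adjoint, the spectral theorem gives
$\|\chi\|=\lim_j h(\chi^{2j})^{1/(2j)}\leq d\theta$, as required.

Finally, if $\GG$ is coamenable then $d=\varepsilon(\chi)\leq\|\chi\|$, which
proves the second assertion.
\end{proof}

\section{A Counting Lemma}\label{count-section}

The second inequality compares linear dimension with von Neumann dimension.

\begin{lem}\label{count}
If $F\subseteq I$ is finite and $W\subseteq V_F^n$ is a linear subspace, then
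\[
\dim_\CC W\leq|F|\,\dim_M(MW).
\]
\end{lem}

\begin{proof}
We may assume that $r=\dim_\CC W$ is positive. Let $e_1,\dots,e_n$ be the
standard basis of $M^n$. The vectors $\sqrt{n_\alpha}\,u^\alpha_{ij}e_l$ with
$\alpha\in F$ form an orthonormal basis of $V_F^n$; let $Y$ be the
$n|F|\times n$ matrix having them as rows. Since $u^\alpha$ is unitary we have
$\sum_{i,j}(u^\alpha_{ij})^*u^\alpha_{ij}=n_\alpha 1$, and so
$Y^*Y=|F|\,1_n$.

Let $X$ be an $r\times n$ matrix whose rows form an orthonormal basis of $W$.
Then $X=BY$ for a scalar matrix $B$ with orthonormal rows, and hence
$\|X\|^2\leq\|Y\|^2=|F|$. If $q\in\MM_r(M)$ is the support projection of
$XX^*$, it follows that $XX^*\leq|F|\,q$. Thus
\[
r=h_r(XX^*)\leq|F|\,h_r(q).
\]
For $y\in M^r$ we have $yX=0$ if and only if $yq=0$. So $MW=M^rX$ is isomorphic
to $M^rq$, and its dimension is $h_r(q)$.
\end{proof}

\section{Dimension Flatness}\label{flat-section}

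We can now prove the theorem.

\begin{thm}[{\cite[6.1]{kyed}}]\label{main}
Let $\GG$ be a coamenable compact quantum group with tracial Haar state. Then
\[
\dim_M\Tor_k^{A_0}(M,Z)=0
\]
for every left $A_0$-module $Z$ and every $k\geq 1$.
\end{thm}

\begin{proof}
Consider first an $n\times m$ matrix $T$ over $A_0$ and its two kernels
\[
K=\{x\in A_0^n\mid xT=0\},\qquad L=\{x\in M^n\mid xT=0\}.
\]
We claim that $\dim_M(L/MK)=0$. Choose a finite dimensional unitary
corepresentation $u$ such that the entries of $T$ lie in the span of its matrix
coefficients. Replacing $u$ by its direct sum with its conjugate, we may assume
that $\chi(u)$ is self-adjoint. Let $F\subseteq I$ be finite and non-empty. The
product of a coefficient of $u^\alpha$ and a coefficient of $u$ is a
coefficient of $u^\alpha\otimes u$, so $T$ maps $V_F^n$ into $V_{F^+}^m$.
Applying Lemma \ref{count} to the kernel and to the range of this linear map,
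we get
\begin{align*}
n|F|&=\dim_\CC(K\cap V_F^n)+\dim_\CC(V_F^nT)\\
&\leq|F|\dim_M(MK)+|F^+|\dim_M(M^nT).
\end{align*}
Dividing by $|F|$ and taking the infimum over $F$ gives
\[
n\leq\dim_M(MK)+c(u)\dim_M(M^nT).
\]
On the other hand, $n=\dim_M(MK)+\dim_M(L/MK)+\dim_M(M^nT)$ by additivity.
Hence
\begin{equation}\label{defect}
\dim_M(L/MK)\leq\big(c(u)-1\big)\dim_M(M^nT),
\end{equation}
and the claim follows from Lemma \ref{expansion}.

Now let $(C_*,\partial)$ be a free resolution of $Z$, so that
$\Tor_k^{A_0}(M,Z)$ is the $k$-th homology of $M\odot_{A_0}C_*$. By the
definition of $\dim_M$, it suffices to show that every finitely generated
submodule $Q$ of this homology has dimension zero. Represent generators of $Q$
by cycles $z_1,\dots,z_l$. They involve only finitely many basis vectors of
$C_k$, spanning a summand $A_0^n$, and $\partial(A_0^n)$ lies in a summand
$A_0^m$ spanned by finitely many basis vectors of $C_{k-1}$. Let $T$ be the
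matrix of $\partial\colon A_0^n\to A_0^m$, and let $K$ and $L$ be as above.
Then $L$ consists of cycles and contains $z_1,\dots,z_l$. Since $k\geq1$,
exactness gives $K\subseteq\partial(C_{k+1})$, so $MK$ consists of boundaries.
Thus $Q$ is contained in the image of a homomorphism
\[
L/MK\longrightarrow\Tor_k^{A_0}(M,Z),
\]
and $\dim_MQ=0$ by the claim and additivity.
\end{proof}

The $L^2$-Betti numbers of $\GG$ are the numbers
$\beta^{(2)}_k(\GG)=\dim_M\Tor_k^{A_0}(M,\CC)$, with $A_0$ acting on $\CC$
through the counit. So we also recover the following.

\begin{cor}[{\cite[6.2]{kyed}}]
Under the hypotheses of Theorem \ref{main}, $\beta^{(2)}_k(\GG)=0$ for every
$k\geq1$.
\end{cor}

\begin{rem}\label{quantitative}
Coamenability was not used in the proof of \eqref{defect}. Together with Lemma
\ref{expansion}, this shows that for every compact quantum group with tracial
Haar state, and with $T$ and $u\in\MM_d(A_0)$ as above,
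\[
\dim_M(L/MK)\leq n(2s+s^2),\qquad\text{where }s=\sqrt{d^2-\|\chi(u)\|^2}.
\]
\end{rem}

\section{An Example}\label{example-section}

Let $A_0=\CC\Gamma$ for a discrete group $\Gamma$, and let $u$ be the diagonal
matrix whose entries are the elements of a finite symmetric set
$S\subseteq\Gamma$. Then $I=\Gamma$, the number $|F|$ is the cardinality of
$F$, we have $F^+=FS$, and $P$ is the Markov operator of the simple random walk
defined by $S$. For amenable $\Gamma$ the argument above thus derives L\"uck's
theorem directly from the continuity of the trivial representation on
$C^*_\red(\Gamma)$.

If instead $\Gamma$ is free on two generators $a$ and $b$, let $T$ be the
column with entries $a-1$ and $b-1$. This is the boundary map of the Cayley
graph, which is a tree, so $K=0$. The kernel $L$ of $T\colon M^2\to M$ has
dimension at least $1$ by additivity. Hence the left hand side of
\eqref{defect} can be positive in the absence of coamenability.

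\end{document}
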